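\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\Arg{\mathrm{Arg}\,}
\def\Re{\mathrm{Re}\,}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \em}{\par\medskip}
\title{Sharp forms of the Obrechkoff inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe all angular distributions of probability measures whose
logarithmic potentials satisfy $u(z)\le u(|z|)$. This gives the converse
of a theorem of Eremenko and Fryntov and removes its symmetry assumption.
For polynomials of degree $d$ with non-negative coefficients we prove that
the largest number of zeros in the sector $|\Arg z|\le\alpha<\pi/2$ is
$$\frac{2\alpha d}{\pi}-(c(\alpha)+o(1))\log d,$$
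and we find $c(\alpha)$. It is positive unless $\pi/\alpha$ is an integer.

2020 AMS Subj. Class. 30C15, 31A05, 42A70.

Keywords: polynomials, subharmonic functions, trigonometric moments.
\end{abstract}

\section{Introduction}

Poincar\'e \cite{P} observed that every real polynomial without positive
roots has a non-zero multiple with non-negative coefficients. The degree of this
multiple must be large if many roots are close to the positive ray.
For $0<\alpha<\pi/2$, let $N(d,\alpha)$ be the largest number of zeros,
counted with multiplicity, that a polynomial of degree $d$ with non-negative
coefficients can have in $\{z\in\C^*:|\Arg z|\le\alpha\}$.
Obrechkoff's theorem \cite{O} says that
\begin{equation}\label{obr}
N(d,\alpha)\le 2\alpha d/\pi .
\end{equation}

The limit distributions of zeros were found by Bergweiler and Eremenko.
Their description uses the potential
$$u_\mu(z)=\int_{|\zeta|\le1}\log|z-\zeta|\,d\mu(\zeta)
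+\int_{|\zeta|>1}\log|1-z/\zeta|\,d\mu(\zeta).$$
We call a measure {\em symmetric} if it is invariant under complex conjugation.

\begin{stat}{Theorem A \cite{BE}}
A probability measure $\mu$ in $\C$ is a weak limit of normalized zero
counting measures of polynomials with positive coefficients exactly when it
is symmetric and
\begin{equation}\label{ineq}
u_\mu(z)\le u_\mu(|z|),\qquad z\in\C.
\end{equation}
\end{stat}

Eremenko and Fryntov derived from (\ref{ineq}) the following strengthening
of (\ref{obr}).

\begin{stat}{Theorem B \cite{EF}}
If a symmetric probability measure $\mu$ satisfies (\ref{ineq}), and
$m(t)=\mu\{z\in\C^*:|\Arg z|\le t\}$, then
\begin{equation}\label{ef}
\frac1a\int_0^a m(t)\,dt\le\frac a{2\pi},\qquad 0<a\le\pi .
\end{equation}
\end{stat}

They also showed by an example that the factor $2\alpha/\pi$ in (\ref{obr})
cannot be decreased. In the 2014 version of their paper they asked whether a
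polynomial can give equality in (\ref{obr}) when $\pi/\alpha$ is not an integer.

Two questions remain: whether (\ref{ineq}) imposes further restrictions on the
arguments, and how much is lost when these asymptotic statements are
applied to a polynomial of given degree. We answer both.

\begin{stat}{Theorem 1}
Let $\nu$ be a probability measure on $[0,2\pi)$. There is a probability
measure $\mu$ on $\C^*$ which satisfies (\ref{ineq}), and under which
$\arg z$ has distribution $\nu$, if and only if
\begin{equation}\label{cx}
\int_0^a\nu[0,t]\,dt\le\frac{a^2}{4\pi},\quad 0\le a\le2\pi,
\quad\mbox{with equality for }a=2\pi .
\end{equation}
For every such $\mu$ and $0\le a\le 2\pi$,
\begin{equation}\label{id}
\int_0^a\nu[0,t]\,dt=\frac{a^2}{4\pi}
-\frac1{2\pi}\int_0^\infty\big(u_\mu(r)-u_\mu(re^{ia})\big)\frac{dr}r .
\end{equation}
If $\nu$ is symmetric as a measure on the unit circle, then $\mu$ can be
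chosen symmetric.
\end{stat}

For symmetric measures, (\ref{cx}) is the same as (\ref{ef}). So by Theorem A,
{\em the limit distributions of the arguments of zeros of polynomials with
positive coefficients are precisely the symmetric probability measures on the
circle which satisfy (\ref{ef})}.

Our main result concerns the second question. Put $L=\pi/\alpha$. If $L$ is an
integer, then (\ref{obr}) and the powers of $1+z^L$ show that
$N(d,\alpha)=2\lfloor d/L\rfloor$. For all other $L>2$ we define
\begin{equation}\label{R}
R=R(\alpha)=\prod_{m\ge1,\ mL\notin\Z}
\left(1-\frac2{\lfloor mL\rfloor\lceil mL\rceil}\right)\in(0,1),
\end{equation}
and denote by $K$ the closed convex hull of the points $Re^{2i\alpha j}$,
$j\in\Z$. Let $M=M(\alpha)>0$ be the number for which $\D\setminus K$ is
conformally equivalent to the annulus $e^{-M}<|z|<1$, where $\D$ is the unit
disc. For irrational $L$ the set $K$ is a disc, and $M=\log(1/R)$.
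For $L=q/p$ in lowest terms, $K$ is a regular $q$-gon.

\begin{stat}{Theorem 2}
Let $0<\alpha<\pi/2$, and suppose that $\pi/\alpha$ is not an integer. Then
(\ref{obr}) is strict for every $d\ge1$, and
\begin{equation}\label{main}
N(d,\alpha)=\frac{2\alpha d}\pi-\left(\frac{2M(\alpha)}{\pi^2}+o(1)\right)\log d,
\qquad d\to\infty .
\end{equation}
\end{stat}

The lower estimate in (\ref{main}) is attained with multiple zeros at
$e^{\pm i\alpha}$. So the proof also shows that the least degree of a non-zero
multiple of $(z^2-2z\cos\alpha+1)^k$ with non-negative coefficients is
$$\frac{\pi k}\alpha+\left(\frac{M(\alpha)}{\pi\alpha}+o(1)\right)\log k .$$
The classical bound of Curtiss for this degree is $k\lceil\pi/\alpha\rceil$;
see \cite{HR}.

Without further assumptions on $\alpha$, the error term in (\ref{main})
cannot be improved.

\begin{stat}{Theorem 3}
For every positive sequence $\varepsilon_d\to0$ there is a dense set of
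$\alpha\in(0,\pi/2)$ for which the term $o(1)$ in (\ref{main}) exceeds
$\varepsilon_d$ in absolute value for infinitely many $d$.
\end{stat}

The logarithmic term has the following origin. If $P$ is nearly extremal in
(\ref{obr}), then $P(re^{i\lambda})/P(r)$ is small for $0<\lambda<2\alpha$ and
most $r$ in a long interval. Since the exponents of $P$ are integers, this
forces $P(re^{2i\alpha})/P(r)$ to be close to $K$, so the last integral in
(\ref{id}) is large for $a=2\alpha$.

Throughout, $z=e^w$ and $w=x+i\theta$, and functions on $\C^*$ are identified
with functions of $w$ of period $2\pi i$. We write $\|\cdot\|$ for the norm in
$L^1(\R,dx)$, and $x^+=\max(x,0)$.

\section{Proof of Theorem 1}

{\em Necessity.} As in \cite{EF}, we integrate the potential along rays. Put
$$\ell(x,\theta)=\log|1-e^{x+i\theta}|-x^+
=-\sum_{n\ge1}e^{-n|x|}\frac{\cos n\theta}n,\qquad x\ne0 .$$
Then $\|\ell(\cdot,\theta)\|\le\pi^2/3$, and
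\begin{equation}\label{ell}
\int_\R\ell(x,\theta)\,dx=\frac{\pi^2}6-\frac{(\pi-|\theta|)^2}2,
\qquad|\theta|\le2\pi .
\end{equation}
Since $\partial\ell/\partial\theta$ has the sign of $\sin\theta$, we also get
an estimate which will be needed later:
\begin{equation}\label{lip}
\|\ell(\cdot,\theta)-\ell(\cdot,\theta')\|\le\pi|\theta-\theta'| .
\end{equation}

By (\ref{ell}), a unit mass with argument $t\in[0,2\pi)$ contributes
$a^2/2+a(\pi-t)-2\pi(a-t)^+$ to the last integral in (\ref{id}). By Fubini's
theorem this integral equals
$$I(a)=\frac{a^2}2+a(\pi-t_0)-2\pi\int_0^a\nu[0,t]\,dt,
\qquad t_0=\int t\,d\nu(t).$$
We have $I(0)=I(2\pi)=0$, and $I\ge0$ by (\ref{ineq}). Therefore
$$I'(0+)=\pi-t_0-2\pi\nu\{0\}\ge0,\qquad I'(2\pi-)=\pi-t_0\le0 .$$
So $t_0=\pi$, and (\ref{id}) and (\ref{cx}) follow.

\medskip
{\em Sufficiency.} Assume (\ref{cx}), and put
$$H(\theta)=\frac{\theta^2}2-2\pi\int_0^\theta\nu[0,t]\,dt\ge0 .$$
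Then $\nu\{0\}=0$, and $H,H'$ vanish at $0$ and $2\pi$. The periodic extension
of $H$ satisfies $H''=1-2\pi\nu$ and $H(\theta)\le\theta^2/2$; in particular
$H\le\pi^2/2$.

Suppose first that $\nu$ has finite support. From
$0\le H(\theta+s)\le H(\theta)+H'(\theta)s+s^2/2$ for all real $s$ we obtain
$$J:=2H-H'^2\ge0,\qquad|H'|\le\pi .$$
The function $J$ is constant between the atoms of $\nu$ and vanishes near $0$.
Its jump at an atom $t$ is at most $4\pi^2\nu\{t\}$ in absolute value.
Using the components of the sets $\{J>s\}$, we write it, off the atoms, as a
finite sum
\begin{equation}\label{layer}
J=\sum_Ic_I{\bf1}_I,\qquad c_I>0,\qquad
\sum_{I:\,t\in\partial I}c_I\le4\pi^2\nu\{t\},
\end{equation}
where the $I\subset(0,2\pi)$ are intervals with endpoints at atoms.

For a small $\eta>0$ let $\varphi(w)=\eta^{-1}\log(1+e^{\eta w})$ and
$V=\varphi''$. Then $V>0$ on $\R$, $\int_\R V=1$, and Cauchy's inequalities
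give $|V^{(n)}(x)|\le Cn!\,\eta^nV(x)$. All constants in this proof are
absolute. The function
$$F(x,s)=\Re\varphi(x+i\sqrt{2s})
=\sum_{n\ge0}\frac{(-2s)^n}{(2n)!}\varphi^{(2n)}(x),\qquad0\le s\le\pi^2/2,$$
satisfies $F_{xx}+F_s+2sF_{ss}=0$, and
$$F_s=-V(1+O(\eta^2)),\quad F_{ss}=O(\eta^2V),\quad
\int_\R F_s\,dx=-1,\quad\int_\R F_{ss}\,dx=0 .$$
Hence, in the sense of distributions,
\begin{equation}\label{lap}
\Delta\big(F(x,H(\theta))\big)=-2\pi F_s\,dx\,d\nu(\theta)-JF_{ss}\,dx\,d\theta .
\end{equation}

We now remove the last term. For $I=(t_1,t_2)$ let $v_I$ be the bounded
solution of $\Delta v_I=F_{ss}(x,H(\theta))$ in $\R\times I$ with zero boundary
values, extended by zero to the remaining $\theta\in[0,2\pi]$. For small $\eta$
the Laplacian of $V(x)(\theta-t_1)(t_2-\theta)$ is at most $-V(x)$. Comparison
with this function shows that $v_I$ and its normal derivatives on the boundary
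are $O(\eta^2V)$. Moreover $\int_\R v_I\,dx=0$, since this integral is an affine
function of $\theta\in I$ which vanishes at the endpoints. Put
$$U(x,\theta)=F(x,H(\theta))+\sum_Ic_Iv_I(x,\theta).$$
By (\ref{layer}), (\ref{lap}) and the inequality $J\le2H$,
$$\frac{\Delta U}{2\pi}=(1+O(\eta^2))V(x)\,dx\,d\nu(\theta),\qquad
U=\varphi(x)-(1+O(\eta^2))V(x)H(\theta).$$
So we can fix $\eta$, independent of $\nu$, such that $\mu=\Delta U/2\pi$ and
$U$ satisfy
\begin{equation}\label{unif}
0\le d\mu\le2V(x)\,dx\,d\nu(\theta),\qquad
\varphi(x)-\theta^2V(x)\le U(x,\theta)\le\varphi(x).
\end{equation}
As a function of $z$, $U$ is subharmonic, bounded near $0$, and equal to
$\log|z|+o(1)$ at infinity. Thus $\mu$ is a probability measure on $\C^*$,
$U-u_\mu$ is constant, and (\ref{ineq}) holds. Finally,
$\int_\R(U(x,0)-U(x,\theta))\,dx=H(\theta)$, so (\ref{id}) shows that the
angular distribution of $\mu$ is $\nu$.

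For general $\nu$, divide $[0,2\pi)$ into $n$ equal intervals and move the mass
of each to its barycenter. By Jensen's inequality the resulting measures
$\nu_n$ satisfy (\ref{cx}). By (\ref{unif}), the corresponding measures $\mu_n$
are tight on $\C^*$, and a subsequence of the functions $U_n$ converges in
$L^1_{\rm loc}$ to a subharmonic function. The two-sided bound in (\ref{unif})
holds for the limit almost everywhere, and hence everywhere. So its Riesz
measure satisfies (\ref{ineq}), and has angular distribution $\lim\nu_n=\nu$.
If $\nu$ is symmetric, we average this measure with its reflection.

\section{A moment problem}

From now on $L=\pi/\alpha>2$ is not an integer. Let $\Gamma$ be the closure of
the group $\{e^{2i\alpha j}:j\in\Z\}$, and
$$Z=\{n\in\Z:0<|\Arg e^{2i\alpha n}|<2\alpha\}.$$
We call a probability measure $W$ on $\Gamma$ {\em admissible} if its moments
$\widehat W(n)=\int\zeta^n\,dW(\zeta)$ vanish for all $n\in Z$.

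\begin{stat}{Lemma 1}
The set of values $\widehat W(1)$ for admissible $W$ is $K$.
\end{stat}

The proof uses a positive quadrature formula whose nodes correspond to the
pairs $\lfloor mL\rfloor,\lfloor mL\rfloor+1$. Nodes of this kind were used by
Ivanov, Gorbachev and Rudomazina \cite{IGR} in the discrete Fej\'er problem.

\medskip
{\em Proof.} The set $K^*$ of these values is convex and invariant under
multiplication by elements of $\Gamma$.

Let first $L=q/p$ in lowest terms, so that $q>2p\ge4$. Choose $p'$ with
$pp'\equiv1\pmod q$, and put
$$\omega=e^{2\pi i/q},\qquad\beta=\pi p'/q,\qquad Q=e^{2i\beta}.$$
Then $Q^p=\omega$ and $p\beta\equiv\pi/q\pmod\pi$. A probability measure with
masses $W_s$ at $\omega^s$ is admissible if and only if $\sum_sW_sQ^{ls}=0$ for
$0<|l|<p$. We use the Gauss binomial formula, for $n<q$:
$$\prod_{l=1}^n\big(1-ze^{i(2l-n-1)\beta}\big)=\sum_{s=0}^n(-1)^s\gb nsz^s,
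\qquad\gb ns=\prod_{l=1}^s\frac{\sin(n-l+1)\beta}{\sin l\beta}.$$

Write $\prod_{|l|<p}(1-zQ^l)=\sum b_sz^s$. For $1\le s\le2p-1$, let
$t\in\{1,\dots,q-1\}$ be the residue of $sp'$ modulo $q$. Then
$$\frac{b_s}{b_{s-1}}=-\frac{\sin(2p-s)\beta}{\sin s\beta}
=\frac{\sin(\pi(t-2)/q)}{\sin(\pi t/q)} .$$
Here $t=1$ for $s=p$, and $t\ge3$ for the other $s$. So $b_0,\dots,b_{p-1}$ are
positive, $b_p,\dots,b_{2p-1}$ are negative, and the sum of all $b_s$ is zero.
The coefficients of the palindromic polynomial $\prod_{0<|l|<p}(1-zQ^l)$ are the
partial sums of the $b_s$. They are therefore positive, and increase up to the
middle one. Normalizing them and numbering them from $1-p$ to $p-1$, we obtain
an admissible measure $W^*$ supported on $\{\omega^s:|s|<p\}$. Its masses are
even in $s$ and decrease with $|s|$. As $\sum_{|s|\le m}\omega^s>0$ for $m<p$,
we have $R^*:=\widehat{W^*}(1)>0$.

Next consider the $q$-periodic function on $\Z$
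$$T(s)=\prod_{l=1-p}^p2\sin(s-l)\beta
=\sum_{l=-p}^p(-1)^l\gb{2p}{p+l}e^{-il\beta}Q^{ls}.$$
The product of the factors with indices $l$ and $l+p$ is
$\pm4\sin(\pi t/q)\sin(\pi(t-1)/q)$, where $t=(s-l)p'$ is an integer and the
sign does not depend on $s$. So $T$ does not change sign. For admissible $W$,
$$\sum_sW_sT(s)=\gb{2p}p\pm2\Re\big(e^{-i\pi/q}\widehat W(1)\big),$$
with a fixed sign. This sum vanishes for $W^*$ and for its rotation by $\omega$.
Thus $K^*$ lies on one side of the line through $R^*$ and $R^*\omega$. It follows
that $K^*$ is the polygon with vertices $R^*\omega^s$, and that
$$2R^*\cos\frac\pi q=\prod_{l=1}^p\left|\frac{\sin(p+l)\beta}{\sin l\beta}\right| .$$
The factor with $l=p$ equals $2\cos(\pi/q)$. For $1\le l<p$ the residue $t$ of
$lp'$ satisfies $tp=l+mq$, so $t=\lceil mL\rceil$, where $m$ runs through
$1,\dots,p-1$. By Euler's product for the sine,
$$R^*=\prod_{m=1}^{p-1}
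\frac{\sin(\pi(\lceil mL\rceil+1)/q)}{\sin(\pi\lceil mL\rceil/q)}
=\lim_{n\to\infty}\prod_{|m|<np,\ mL\notin\Z}
\frac{\lceil mL\rceil+1}{\lceil mL\rceil}.$$
Pairing $m$ with $-m$ gives $R^*=R$.

Now let $L$ be irrational, and let $\alpha'\to\alpha$ through rational multiples
of $\pi$. Then $R(\alpha')\to R(\alpha)$ by dominated convergence in (\ref{R}),
and on every bounded set of integers the sets $Z$ for $\alpha'$ and $\alpha$
eventually coincide. A weak limit of the measures $W^*$ is therefore admissible
and has first moment $R$. So $K\subset K^*$. Conversely, for an admissible $W$
take the Fej\'er mean
\begin{equation}\label{fejer}
\rho(\zeta)=\sum_{|n|<m}(1-|n|/m)\widehat W(n)\zeta^{-n}\ge0,\qquad|\zeta|=1 .
\end{equation}
If $\alpha'=\pi p/q$ is close to $\alpha$, the masses $\rho(\omega^s)/q$ form an
admissible measure for $\alpha'$. Hence $(1-1/m)|\widehat W(1)|\le R(\alpha')$.
Letting $\alpha'\to\alpha$ and then $m\to\infty$ completes the proof.

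\begin{stat}{Lemma 2}
(a) For every neighborhood $\Omega$ of $K$ there are a finite set
$\Lambda_0\subset(0,2\alpha)$ and $\delta>0$ with the following property. If
$P\not\equiv0$ has non-negative coefficients, $r>0$, and
$|P(re^{i\lambda})|\le\delta P(r)$ for all $\lambda\in\Lambda_0$, then
$P(re^{2i\alpha})/P(r)\in\Omega$.

(b) Let $B$ be a continuous periodic function on $\R$ with values in the
interior of $K$. Then there are $\varepsilon>0$, a finite set
$\Lambda\subset(2\alpha,2\pi-2\alpha)$ and trigonometric polynomials
$c_\lambda$, with the same period as $B$, such that for all $j\in\Z$ and $x\in\R$
\begin{equation}\label{pos}
\Re\Big(1+2B(x)e^{-2i\alpha j}
+\sum_{\lambda\in\Lambda}c_\lambda(x)e^{-i\lambda j}\Big)\ge\varepsilon .
\end{equation}
\end{stat}

{\em Proof.} (a) If $P=\sum a_jz^j$, the masses $a_jr^j/P(r)$ at the points
$e^{2i\alpha j}$ form a probability measure on $\Gamma$ with moments
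$P(re^{2i\alpha n})/P(r)$. If (a) were false, some weak limit of such measures
would be admissible with first moment outside $K$.

(b) Suppose first that $B$ is constant. Choose $t\in(0,1)$ and an admissible $W$
with $\widehat W(1)=B/t$. For rational $L$ let
$\rho(\zeta)=qW\{\zeta\}=\sum_{n\bmod q}\widehat W(n)\zeta^{-n}$ on $\Gamma$. For
irrational $L$ define $\rho$ by (\ref{fejer}) with $1-1/m>t$. In both cases the
sequence $1-s+s\rho(e^{2i\alpha j})$ has the required form for a suitable
$s\in(0,1)$.

In general, triangulate a polygon which lies in the interior of $K$ and contains
the range of $B$. Apply the preceding argument at the vertices and interpolate
linearly. This gives (\ref{pos}) with continuous periodic $c_\lambda$, which we
approximate uniformly by trigonometric polynomials.

\section{Proof of Theorem 2: the upper estimate}

Let $P$ have degree $d\ge1$ and non-negative coefficients. Replacing a factor $z^j$
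by $(1+z)^j$, we may assume that $P(0)>0$. Denote the zeros by
$e^{x_j+i\theta_j}$, where $0<\theta_1\le\dots\le\theta_d<2\pi$, and let $k$ be
the number of $j$ with $\theta_j\le\alpha$. The sector contains $2k$ zeros. Put
$$D=\frac{\alpha d}\pi-k,\qquad
h_\theta(x)=\log\frac{P(e^x)}{|P(e^{x+i\theta})|}\ge0,\qquad
g(x)=\frac{P(e^{x+2i\alpha})}{P(e^x)} .$$
We have to show that $D>0$ and $D\ge(M/\pi^2-o(1))\log d$. Identity (\ref{id})
with $a=2\alpha$ can be written as
\begin{equation}\label{defect}
\frac{\|h_{2\alpha}\|}{2\pi}+\sum_{\theta_j\le\alpha}(\alpha-\theta_j)
+\sum_{\alpha<\theta_j<2\alpha}(2\alpha-\theta_j)=\alpha D .
\end{equation}
In particular $\int\log(1/|g|)\,dx\le2\pi\alpha D$. We need a M\"obius invariant
version of this inequality.

\begin{stat}{Lemma 3}
For every $b\in\D$,
$$\int_\R\log\left|\frac{1-\overline bg(x)}{g(x)-b}\right|dx\le2\pi\alpha(D+1).$$
\end{stat}

{\em Proof.} Let $f$ be a rational function with $|f|=1$ on $\R$. Denote by
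$A(f)$ the increment of $\arg f$ along the positive ray, and by $n(f)$ the number
of poles of $f$ in $\Sigma=\{0<\Arg z<\alpha\}$. Up to a unimodular constant, $f$
is a product, without cancellation, of factors $(z-\zeta)/(z-\overline\zeta)$ with
$t=\Arg\zeta\in(0,\pi)$ and of reciprocals of such factors. For one such factor
$A=2(\pi-t)$, and by (\ref{ell}) the integral on the left of (\ref{rat}) below
equals $2\alpha(\pi-t)-2\pi(\alpha-t)^+$. Summing over the factors, we obtain
\begin{equation}\label{rat}
\int_\R\log\frac1{|f(e^{x+i\alpha})|}\,dx\le\alpha\big(A(f)+2\pi n(f)\big).
\end{equation}

Take $G(z)=P(ze^{i\alpha})/P(ze^{-i\alpha})$. Then $|G|=1$ on $\R$, and
$G(e^{x+i\alpha})=g(x)$. Let $k_1$ be the number of $j$ with $\theta_j<\alpha$, so
that $n(G)\le k_1$. The $j$-th zero of $P$ contributes $2(\pi-\theta_j+\alpha)$ to
$A(G)$ if $\theta_j>\alpha$. This expression must be decreased by $2\pi$ if
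$\theta_j=\alpha$, and by $4\pi$ if $\theta_j<\alpha$. Since
$\sum(\pi-\theta_j)=0$, we get $A(G)=2\pi D-2\pi k_1$, whence
$$A(G)+2\pi n(G)\le2\pi D .$$
Now let $f=(G-b)/(1-\overline bG)$. As $|G|\le1$ on $\partial\Sigma$, the argument
principle gives $n(f)=n(G)$. On the real line
$\arg f=\arg G-2\arg(1-\overline bG)$, so $A(f)\le A(G)+2\pi$. It remains to apply
(\ref{rat}).

\begin{stat}{Lemma 4}
Let $S(x)=\sum_{j=1}^ke^{-L|x-x_j|}$ and $0<\lambda<2\alpha$. Then
$h_\lambda\ge cS-r_\lambda$, where $\|r_\lambda\|\le CD$, and the positive
constants $c,C$ depend only on $\alpha$ and $\lambda$.
\end{stat}

{\em Proof.} Rotate the zeros with $\theta_j<\alpha$ to the ray $\arg z=\alpha$,
and those with $\alpha<\theta_j<2\alpha$ to the ray $\arg z=2\alpha$. Move their
conjugates symmetrically. Let $P^*$ be the resulting real polynomial, with the same
leading coefficient, and define $h^*_\theta$ accordingly. By (\ref{lip}) and
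(\ref{defect}),
\begin{equation}\label{move}
\|h_\theta-h^*_\theta\|\le4\pi\alpha D\quad\mbox{for all }\theta,\qquad
\|h^*_{2\alpha}\|\le6\pi\alpha D .
\end{equation}
The function
$$v(x,\theta)=\log|P^*(e^w)|-\sum_{j=1}^k\log|1+e^{L(w-x_j)}|$$
is harmonic for $|\theta|<2\alpha$ and even in $\theta$. So
$\partial v/\partial\theta$ is harmonic and odd in $\theta$, and it decays
exponentially, with its derivatives, as $x\to\pm\infty$. Its Fourier transform in
$x$ has therefore the form $C(\xi)\sinh\theta\xi$ for $\xi\ne0$. The functions
$y_\theta=v(\cdot,0)-v(\cdot,\theta)$ depend continuously on $\theta$ in $L^1$, by
(\ref{lip}). Integration in $\theta$ gives
$$\widehat{y_\lambda}(\xi)=\frac{\cosh\lambda\xi-1}{\cosh2\alpha\xi-1}\,
\widehat{y_{2\alpha}}(\xi).$$
The multiplier is a Schwartz function, and $y_{2\alpha}=h^*_{2\alpha}$. Hence
$\|y_\lambda\|\le CD$. Finally, the inequality
\begin{equation}\label{elem}
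\log\frac{1+e^s}{|1+e^{s+it}|}
=-\frac12\log\left(1-\frac{2e^s(1-\cos t)}{(1+e^s)^2}\right)
\ge\frac{1-\cos t}4\,e^{-|s|}
\end{equation}
shows that $h^*_\lambda-y_\lambda\ge\frac14(1-\cos L\lambda)S$. Together with
(\ref{move}) this proves the lemma.

\medskip
Now let $n=\lceil L\rceil$. Since $L$ is not an integer,
$\lambda_0=2\alpha n-2\pi$ belongs to $(0,2\alpha)$. If $P=\sum a_jz^j$ and
$p_j=a_je^{jx}/P(e^x)$, then
$$1-e^{-2h_\theta(x)}=\sum_{j,l}p_jp_l\big(1-\cos(j-l)\theta\big).$$
Using $1-\cos nt\le n^2(1-\cos t)$ we obtain
$1-e^{-2h_{\lambda_0}}\le2n^2h_{2\alpha}$. By (\ref{defect}) and Lemma 4,
\begin{equation}\label{S}
\int_\R\min(1,S)\,dx\le CD .
\end{equation}
If $D=0$, this gives $k=0$, and so $d=0$. Thus (\ref{obr}) is strict.

To prove the asymptotic estimate we may assume that $d$ is large and
$D\le M\log d$. We have $S\ge e^{-L}$ on every interval $[m,m+1)$, $m\in\Z$, which
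contains one of $x_1,\dots,x_k$. By (\ref{S}) there are $O(\log d)$ such
intervals, so one of them contains at least $cd/\log d$ of these points. For this
$m$,
$$S(x)\ge c\log^2d\quad\mbox{on}\quad
I=\{x:L|x-m|\le\log d-3\log\log d\}.$$
Fix a neighborhood $\Omega$ of $K$, and take $\Lambda_0$ and $\delta$ from
Lemma 2(a). By Lemma 4 and Chebyshev's inequality, $h_\lambda\ge\log(1/\delta)$ for
all $\lambda\in\Lambda_0$ on $I$, outside a set of length $O(1/\log d)$. So
$g(x)\in\Omega$ on a set of length at least $(2/L-o(1))\log d$.

Let $U$ be the continuous function in $\overline\D$ which equals $M$ on $K$,
vanishes on $\partial\D$, and is harmonic in between. It is superharmonic, and its
flux is $2\pi$ by the definition of $M$. Thus
$$U(\zeta)=\int_K\log\left|\frac{1-\overline b\zeta}{\zeta-b}\right|d\sigma(b)$$
with a probability measure $\sigma$. Given $\varepsilon\in(0,M)$, take
$\Omega=\{U>M-\varepsilon\}$ and integrate the inequality of Lemma 3 against
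$\sigma$:
$$(M-\varepsilon)\left(\frac{2\alpha}\pi-o(1)\right)\log d
\le\int_\R U(g(x))\,dx\le2\pi\alpha(D+1).$$
Hence $D\ge(M/\pi^2-o(1))\log d$, uniformly in $P$.

\section{Example: the lower estimate}

Let $K_1$ be a closed Jordan region with analytic boundary, which lies in the
interior of $K$ and has $0$ as an interior point. Let $\Phi$ map the annulus
$e^{-M_1}<|\zeta|<1$ conformally onto $\D\setminus K_1$, sending the unit circle to
itself. Exhausting the interior of $K$ by such regions, we can make $M_1$
arbitrarily close to $M$.

For every large $k$ we construct a non-zero polynomial with non-negative
coefficients, of degree at most
\begin{equation}\label{deg}
kL+\frac{M_1}{\pi\alpha}\log k+C,
\end{equation}
with zeros of multiplicity at least $k-C$ at $e^{\pm i\alpha}$. Constants in this
section do not depend on $k$. The choice
$k=\lfloor\alpha d/\pi-M_1\pi^{-2}\log d-C\rfloor$, followed by multiplication by a
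power of $z$, then completes the proof of Theorem 2.

\medskip
{\em 1. An approximate solution.} By reflection, $\Phi$ extends to a zero-free
holomorphic function in a neighborhood of $e^{-M_1}\le|\zeta|\le e^{M_1}$. After a
rotation of $\zeta$,
$$\log\frac{\Phi(\zeta)}\zeta=\sum_{n\ne0}\phi_n\zeta^n,\qquad
\phi_{-n}=-\overline{\phi_n}.$$
Put $\gamma=M_1/\alpha$, $b=M_1/(4\alpha^2)$, and
$$A(w)=bw^2-\sum_{n\ne0}\frac{\phi_ne^{in\gamma w}}{2\sinh nM_1},\qquad
B(w)=\Phi\big(e^{i\gamma(w+i\alpha)}\big).$$
For small $\delta>0$ the series and its derivatives converge uniformly for
$|\theta|\le2\alpha+2\delta$, so $\Re A(w)=bx^2+O(1)$ there. The function $A$ is
real on $\R$, and termwise subtraction gives
$A(w+i\alpha)-A(w-i\alpha)=\log\Phi(e^{i\gamma w})$. Therefore
$$E(w)=e^{A(w)}(1+e^{Lw})^k$$
satisfies
\begin{equation}\label{shift}
E(w+2i\alpha)=B(w)E(w),\qquad-\alpha\le\theta\le2\delta,
\end{equation}
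and $B,B'$ are bounded in this strip. Set
$$X=L^{-1}\log k,\qquad t=|x|-X,\qquad V=V(x)=ke^{-L|x|}=e^{-Lt}.$$
By (\ref{elem}),
\begin{equation}\label{gauss}
|E(x+i\theta)|\le CE(x)e^{-cV\theta^2},\qquad|\theta|\le\alpha .
\end{equation}

On $\R$ the function $B$ is periodic with values in $\partial K_1$. Take $\Lambda$
and $c_\lambda$ from Lemma 2(b). Decrease $\delta$ so that $2\delta<\alpha$ and the
closed $2\delta$-neighborhoods of the points of
$\Lambda\cup\{2\alpha,2\pi-2\alpha\}$ are disjoint. Choose smooth even functions
$\chi,\chi_0,\psi$ with values in $[0,1]$ and derivatives bounded independently of
$k$. They are equal to $1$ on
$$[-\delta,\delta],\qquad[-2\alpha-\delta,2\alpha+\delta],\qquad[-X,X],$$
and are supported in
$$(-2\delta,2\delta),\qquad(-2\alpha-2\delta,2\alpha+2\delta),\qquad(-X-1,X+1),$$
respectively. Define
$$F(w)=\psi(x)\Big(\chi_0(\theta)E(w)+\sum_{\lambda\in\Lambda}
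\chi(\theta-\lambda)c_\lambda(w-i\lambda)E(w-i\lambda)\Big),$$
with each term continued periodically in $\theta$.

We compare $F$ with the extremal potential of Eremenko and Fryntov \cite{EF},
$$u_\alpha(w)=\begin{cases}\log|1+e^{Lw}|,&|\theta|\le2\alpha,\\
\log(1+e^{Lx}),&2\alpha\le|\theta|\le\pi .\end{cases}$$
It is subharmonic, being subharmonic in both regions and $C^1$ across their common
boundary. The function $x^2-(t^+)^2$ is convex, so
$$\varphi(w)=ku_\alpha(w)+b\big(x^2-(t^+)^2\big)$$
is subharmonic as well, and $\varphi(x+i\theta)\le\varphi(x)$. We have
\begin{equation}\label{dbar}
|F|\le Ce^\varphi,\qquad|\partial F/\partial\overline w|\le Ce^{\varphi-cV}.
\end{equation}
Indeed, the expression multiplying $\psi$ is $O(e^\varphi)$ for $|x|\le X+1$, and
$V\le1$ on the support of $\psi'$. The derivatives of the other cut-off functions
are supported where $\varphi(w)=\varphi(x)$, at angular distance between $\delta$
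and $2\delta$ from $\Lambda\cup\{\pm2\alpha\}$. There we use (\ref{shift}) and
(\ref{gauss}).

\medskip
{\em 2. Correction to a Laurent polynomial.} We use H\"ormander's theorem
\cite[Theorem 4.4.2]{H} in the following form. If $\phi$ is subharmonic in $\C^*$
and the right side below is finite, then the equation
$\partial v/\partial\overline z=h$ has a solution in $\C^*$ with
$$\int|v|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|h|^2e^{-\phi},$$
where the integrals are with respect to area.

Split $\partial F/\partial\overline w$ into its parts $h_+$ and $h_-$, supported in
$x\ge0$ and $x<0$. Let $t_\pm=\pm x-X$. Apply the theorem to $h_\pm$ in the
variable $e^{w\mp X}$, with $\phi=2\varphi+2(2L+1)t_\pm$. Writing
$\tau(s)=(2L+1)s+|s|$ and using (\ref{dbar}), we obtain solutions of
$\partial v_\pm/\partial\overline w=h_\pm$ such that
$$\iint|v_\pm|^2e^{-2\varphi-2\tau(t_\pm)}\,dx\,d\theta
\le C\int_{-\infty}^1\exp\big(-2ce^{-Ls}-2(2L+1)s\big)\,ds<\infty .$$
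Since $\tau$ is increasing and $t_\pm\le t$, the sum $v=v_++v_-$ satisfies
\begin{equation}\label{L2}
\iint|v|^2e^{-2\varphi-2\tau(t)}\,dx\,d\theta\le C .
\end{equation}

The function $f=F-v=\sum a_jz^j$ is holomorphic in $\C^*$, and
$|f|^2e^{-2\varphi}$ is locally integrable. So $f$ vanishes to order at least $k$ at
$e^{\pm i\alpha}$. For $|x|>X+1$ we have $f=-v$, whence
$2\pi|a_j|^2e^{2jx}\le\int|v|^2d\theta$. The slopes of $\varphi(x)$ at $-\infty$
and $+\infty$ are $-2bX$ and $kL+2bX$. Thus (\ref{L2}) implies that $a_j=0$ unless
\begin{equation}\label{range}
-2bX-2L-2\le j\le kL+2bX+2L+2 .
\end{equation}

\medskip
{\em 3. Signs of the coefficients.} We use the saddle point method; compare
\cite{DA}. Let $\kappa=\log E$. For $|\theta|\le\alpha/2$ and large $V$ we have
$\kappa''(x)\asymp V$ and $\kappa'''(w)=O(V)$. Let $T$ be a large constant, and
suppose that an integer $j$ has the form
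\begin{equation}\label{good}
j=\kappa'(x_0),\qquad|x_0|\le X-T .
\end{equation}
Then $V(x_0)\ge e^{LT}$. For $|x|\le X$ we have $e^{\tau(t)}=V^{-2}$ and
$e^{\varphi(w)}\le CE(x)$. By (\ref{L2}) there is a point
$x\in[x_0,x_0+1/V(x_0)]$ for which
\begin{equation}\label{err}
\int_{-\pi}^\pi|v(x+i\theta)|\,d\theta\le CV^{-3/2}E(x).
\end{equation}
At this point $\kappa'(x)=j+O(1)$, so for $|\theta|\le\alpha/2$
$$E(x+i\theta)e^{-ij\theta}
=E(x)\exp\big(-\kappa''(x)\theta^2/2+O(|\theta|+V|\theta|^3)\big).$$
Substitute $\theta=s/\sqrt{\kappa''(x)}$ and use (\ref{gauss}) for dominated
convergence. For functions $\rho$ bounded, together with $\rho'$, by a fixed
constant, we get
$$\int_{-\alpha}^\alpha\rho(\theta)E(x+i\theta)e^{-ij\theta}d\theta
=E(x)\sqrt{\frac{2\pi}{\kappa''(x)}}\,\big(\rho(0)+o(1)\big),$$
where $o(1)\to0$ as $T\to\infty$, uniformly in $k$ and $j$.

Apply this to each term of $F$. The term $\chi_0E$ is split at $\theta=\pm\alpha$
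into three parts. For $\theta>\alpha$ we use (\ref{shift}), and the part
$\theta<-\alpha$ gives the complex conjugate. Taking (\ref{err}) into account, we
obtain
$$a_je^{jx}=\frac{E(x)}{\sqrt{2\pi\kappa''(x)}}
\Big(1+2\Re\big(B(x)e^{-2i\alpha j}\big)
+\sum_{\lambda\in\Lambda}c_\lambda(x)e^{-i\lambda j}+o(1)\Big).$$
By (\ref{pos}), we can fix $T$ so that $\Re a_j>0$ for all $j$ of the form
(\ref{good}). With this $T$,
$$\kappa'(-X+T)=-2bX+O(1),\qquad\kappa'(X-T)=kL+2bX+O(1).$$
So $\Re a_j>0$ on an interval $I$ of integers whose complement $J$ in the range
(\ref{range}) has at most $C$ elements.

\medskip
{\em 4. The remaining coefficients.} These are removed by the device from
Laguerre's proof of the rule of signs. The Laurent polynomial
$$f_1(z)=\tfrac12\big(f(z)+\overline{f(\overline z)}\big)=\sum(\Re a_j)z^j$$
still vanishes to order at least $k$ at $e^{\pm i\alpha}$. The polynomial
$\Pi(s)=\prod_{j\in J}(s-j)$ is non-zero and of constant sign on $I$. Hence all
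coefficients of
$$\Pi\Big(z\frac d{dz}\Big)f_1=\sum_{j\in I}\Pi(j)(\Re a_j)z^j$$
have the same sign, and its zeros at $e^{\pm i\alpha}$ have multiplicity at least
$k-C$. Multiplying by $\pm z^n$ with a suitable $n$, we get a polynomial with
positive coefficients, of degree at most $kL+4bX+C$. This is (\ref{deg}), because
$4bX=M_1(\pi\alpha)^{-1}\log k$.

\section{Proof of Theorem 3}

Put $c_d(\alpha)=(2\alpha d/\pi-N(d,\alpha))/\log d$ and
$c(\alpha)=\lim_{d\to\infty}c_d(\alpha)$. Let $Y$ be the set of irrational
multiples of $\pi$ in $(0,\pi/2)$, and take $\alpha_0\in(0,\pi/2)\setminus Y$. On
$Y$ we have $c=2\pi^{-2}\log(1/R)$. Every factor in (\ref{R}) is a non-increasing
function of $\alpha\in Y$, and at least one of them has a jump at $\alpha_0$. So
there is $\eta>0$ such that either $c(\alpha)>c(\alpha_0)+3\eta$ for all
$\alpha\in Y$ to the right of $\alpha_0$, or $c(\alpha)<c(\alpha_0)-3\eta$ for all
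$\alpha\in Y$ to the left of $\alpha_0$.

Given $n$, choose $d\ge n$ with $\varepsilon_d<\eta$ and
$|c_d(\alpha_0)-c(\alpha_0)|<\eta$. Since $N(d,\alpha)$ is non-decreasing in
$\alpha$, we have $c_d(\alpha)<c_d(\alpha_0)+\eta$ in a right neighborhood of
$\alpha_0$, and $c_d(\alpha)>c_d(\alpha_0)-\eta$ in a left one. In either case
$$|c_d(\alpha)-c(\alpha)|>\varepsilon_d$$
for all $\alpha\in Y$ in an open interval with endpoint $\alpha_0$. Thus for every
$n$ there is a dense open set $\Omega_n\subset(0,\pi/2)$ such that this inequality
holds at each point of $\Omega_n\cap Y$ for some $d\ge n$. By Baire's theorem,
$Y\cap\bigcap_n\Omega_n$ is dense.

\end{document}
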